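\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\g{{\mathfrak{g}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}

\title[A short proof of the avoidance principle]{A short proof of the avoidance principle for expanding translates of unipotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the avoidance principle of Sanchez and Seong. The main step is an isolation estimate for closed orbits, obtained by applying the pigeonhole principle to the powers of one unipotent element. It lets a single Margulis function handle all closed orbits of bounded volume at once. The proof uses no reduction theory, gives the exponent $8(\dim G)^4$, and applies to every discrete subgroup with the same constants.
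\end{abstract}

\maketitle

\section{Introduction}

An avoidance principle bounds the proportion of a trajectory that lies near the cusp or near a small invariant set. For unipotent flows, the subject begins with the non-divergence theorem of Margulis \cite{Mar} and the linearization method of Dani--Margulis \cite{DM}, made effective by Lindenstrauss--Margulis--Mohammadi--Shah \cite{LMMS}. For expanding translates and random walks, the usual tool is a \emph{Margulis function}. See Eskin--Margulis--Mozes \cite{EMM}, Eskin--Margulis \cite{EM}, Benoist--Quint \cite{BQ} and B\'enard--de Saxc\'e \cite{BS}.

Sanchez--Seong \cite{SS} used Margulis functions to show that expanding translates of a unipotent orbit avoid the cusp and all closed orbits of small volume, with polynomial bounds. Estimates of this kind are the first step in recent proofs of effective equidistribution \cite{LMW,LMY}. The purpose of this paper is to give a simpler proof of their theorem.

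In what follows, $G$ is a connected semisimple linear Lie group of dimension $d$, and $H\subseteq G$ is a connected semisimple subgroup with finite centralizer. Neither group has compact factors. We put $X=G/\Gamma$, where $\Gamma$ is a lattice or, more generally, any discrete subgroup. An inner product on $\Lie(G)$ gives a right-invariant Riemannian metric on $G$. From it we get the distance $\dist$ on $X$, the volume $\vol$ of a closed orbit, and the injectivity radius $\inj$.

\begin{defn}[\cite{SS}]\label{def:dioph}
A point $x\in X$ is \emph{$(R,\varepsilon)$-Diophantine with respect to $H$} if $\dist(x,Y)\ge\varepsilon$ whenever $Y$ is a closed orbit of an intermediate subgroup $H\subseteq S\subsetneq G$ and $\vol(Y)\le R$. It is \emph{$(R,\varepsilon,r)$-Diophantine} if in addition $\inj(x)\ge r$.
\end{defn}

Let $\{a_t\}\subseteq H$ be an $\R$-diagonalizable one parameter subgroup. Let $L$ be either $G$ or $H$, and suppose that $\{a_t\}$ projects non-trivially to each simple factor of $L$ (see Remark \ref{rem:conventions}). Put
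$$U=\{u\in L: a_tua_{-t}\to e\text{ as }t\to-\infty\}.$$
Let $B_r^U$ be the image under $\exp$ of the ball of radius $r$ for an inner product on $\Lie(U)$. Let $m_U$ be the Haar measure with $m_U(B_1^U)=1$. The averaging operators of \cite{SS} are
$$(A_{r,t}f)(x)=\frac1{m_U(B_r^U)}\int_{B_r^U}f(a_tux)\,dm_U(u),\qquad A_t=A_{1,t}.$$

\begin{thm}[Avoidance Principle]\label{thm:main}
Let $D=8d^4$. There are constants $A,C>0$, independent of $\Gamma$, with the following property. For every $x\in X$ there is $T_x>0$ such that for all $T>T_x$ and $R>2$, either
\begin{itemize}
\item[(1)] $x$ is not $(R,1/T)$-Diophantine with respect to $H$, or
\item[(2)] for all $t\ge A\log T$,
$$m_U\big(\{u\in B_1^U: a_tux\text{ is not }(R,R^{-D},R^{-D})\text{-Diophantine}\}\big)<CR^{-1}.$$
\end{itemize}
One can take $T_x$ comparable to $\max\{1,\inj(x)^{-1}\}$. In particular, it can be chosen uniformly on compact sets.
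\end{thm}

\begin{remark}\label{rem:conventions}
For a lattice $\Gamma$ and $L=G$, this is Theorem 2 of \cite{SS}. We include $L=H$ because the proofs in \cite{SS} treat closed $S$-orbits as $U$-invariant.

The condition on the projections of $\{a_t\}$ is tacit in \cite{SS}: their linear algebra lemma \cite[Lemma 8]{SS} fails for the adjoint representation without it. Nor can it simply be dropped from the theorem. Take $G=H=\SL_2(\R)^2$ and $\Gamma=\SL_2(\Z)^2$, with $\{a_t\}$ in the first factor. Then (1) never holds, and (2) fails if $R>C$ and the second coordinate of $x$ is far enough in the cusp.
\end{remark}

The proof in \cite{SS} attaches to each closed orbit a Margulis function, which is a sum over the nearby sheets of that orbit. A return lemma controls the number of sheets in the cusp. Integrating the Margulis inequality over a second orbit shows that closed orbits are isolated. Isolation gives a count of closed orbits, and a union bound finishes the proof.

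We reverse this order, since isolation can be proved directly.

\begin{thm}[Isolation of closed orbits]\label{thm:isolation}
There is $c>0$, independent of $\Gamma$, with the following property. Let $H\subseteq S\subsetneq G$ be a connected intermediate subgroup and let $R\ge1$. Suppose that $y$ and $gy$ lie on closed $S$-orbits, possibly equal, of volume at most $R$. If
$$\dist_G(g,e)<c\,R^{-2d}\min\{1,\inj(y)\}^{2d^2},$$
then $g\in S$.
\end{thm}

Polynomial isolation was proved by Einsiedler--Margulis--Venkatesh \cite{EMV}, who combined the drift of unipotent orbits with a uniform spectral gap. The proofs of Margulis (unpublished), Mohammadi--Oh \cite{MO} and Sanchez--Seong use Margulis functions. We keep the unipotent drift, and the only other input is the pigeonhole principle.

By Theorem \ref{thm:isolation}, a point can be very close to only one sheet of the union of \emph{all} closed $S$-orbits of volume at most $R$. The Margulis inequality for the distance to this union then concerns a single vector. Thus we need no sum over sheets, return lemma, count of orbits or union bound. Reduction to one vector is the principle behind linearization \cite{DM}, and B\'enard--He \cite{BH} make a similar use of separation for finite orbits in arithmetic quotients.

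For the cusp, \cite{SS} uses the height function of \cite{EM}, which rests on arithmeticity and reduction theory. We instead apply the system of inequalities of \cite{EMM} to the successive minima of the stabilizer of a point. The idea of replacing reduction theory by the Zassenhaus lemma comes from Kazhdan--Margulis \cite{KM}, Buenger--Zheng \cite{BZ} and Gelander--Levit--Margulis \cite{GLM}.

\section{Preliminaries}

This section sets up notation and states the structural facts that we quote.

Write $\g=\Lie(G)$, and write $g.v$ for the adjoint action on $\g$ and on its exterior powers. We often use the identity $g\exp(v)x=\exp(g.v)gx$. Put $|g|=\dist_G(g,e)$, so that
$$|g^{-1}|=|g|,\quad |gg'|\le|g|+|g'|,\quad |\exp v|\le\|v\|,\quad \dist(x,y)=\inf\{|g|:gx=y\}.$$
All constants, including those implicit in $\ll$ and $\asymp$, depend only on $G$, $H$, $L$, $\{a_t\}$ and the inner products.

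\begin{lem}[Lemma 3.4.1, \cite{EMV}]\label{lem:EMV}
Only finitely many closed subgroups of $G$ contain $H$, and all of them are semisimple.
\end{lem}

The components of a closed $S$-orbit are closed $S^\circ$-orbits of no larger volume. So in Definition \ref{def:dioph} we may restrict to the finite set $\mathcal S$ of connected intermediate subgroups $H\subseteq S\subsetneq G$. Each $S\in\mathcal S$ is unimodular, and therefore preserves the volume on its closed orbits.

For $S\in\mathcal S$, choose an $\Ad(S)$-invariant complement $V_S$ to $\Lie(S)$ in $\g$. The map $(s,v)\mapsto s\exp(v)$ from $S\times V_S$ to $G$ is a diffeomorphism near $(e,0)$. For $g$ near $e$, let $\nu(g)\in V_S$ be its second coordinate. Then $\nu$ is smooth, and for small $v\in V_S$, $s\in S$ and $g\in G$,
\begin{equation}\label{eq:nu}
\nu(\exp v)=v,\qquad \nu(sg)=\nu(g),\qquad \|\nu(g)\|\ll|g|.
\end{equation}

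For $x\in X$, put $\Lambda_x=\{w\in\g:\exp(w)x=x\}$. Note that $\Lambda_{gx}=g.\Lambda_x$. The next statement is the Zassenhaus lemma \cite[Lemma 2]{KM}, \cite[Theorem 8.16]{Rag}, applied to the stabilizer of $x$. For this form, see \cite[Lemma 7.1 and the proof of Proposition 7.3]{GLM}.

\begin{lem}[Zassenhaus]\label{lem:Zass}
There is $0<r_0<1/2$, independent of $\Gamma$, such that for every $x\in X$ the set $\{w\in\Lambda_x:\|w\|\le r_0\}$ lies in a nilpotent subalgebra of $\g$.
\end{lem}

We take $r_0$ so small that $\exp$ is injective on the closed ball of radius $r_0$. The set in the lemma is then finite. For $1\le k\le d$, let $\lambda_k(x)$ be the least $r\le r_0$ such that $\Lambda_x$ contains $k$ linearly independent vectors of norm at most $r$. If there is no such $r$, put $\lambda_k(x)=r_0$. Since $\g$ is not nilpotent, $\lambda_d\equiv r_0$. The definitions give $\lambda_1\asymp\min\{1,\inj\}$ and
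\begin{equation}\label{eq:logcont}
M^{-1}\lambda_k(x)\le\lambda_k(gx)\le M\lambda_k(x)\qquad\text{whenever }\|\Ad(g^{\pm1})\|\le M.
\end{equation}
In particular, each $\lambda_k$ is continuous. Although $\Lambda_x$ need not be an additive group, it satisfies Minkowski's inequality in the following form.

\begin{lem}\label{lem:Mink}
There is $C_0=C_0(d)\ge1$ such that
$$\lambda_1(x)\cdots\lambda_k(x)\le C_0\|w_1\wedge\dots\wedge w_k\|$$
whenever $w_1,\dots,w_k\in\Lambda_x$ are linearly independent and lie in a nilpotent subalgebra.
\end{lem}

\begin{proof}
Consider the free $d$-step nilpotent Lie algebra on $e_1,\dots,e_k$. In its simply connected group, the elements $\exp e_i$ generate a lattice $\Delta$. A lattice in such a group has a finite index subgroup whose logarithm is an additive group \cite[Section 5.4]{CG}. So there is an integer $q=q(d)\ge1$ with $\exp(q\sum_i\Z e_i)\subseteq\Delta$.

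The map $e_i\mapsto w_i$ integrates to a homomorphism into $G$ that sends $\Delta$ into the stabilizer of $x$. Hence $\Lambda_x$ contains the Euclidean lattice $q\sum_i\Z w_i$, whose $i$-th successive minimum is therefore at least $\lambda_i(x)$. By Minkowski's second theorem, the product of these minima is at most a constant depending on $k$ times the covolume $q^k\|w_1\wedge\dots\wedge w_k\|$.
\end{proof}

\section{Linear Algebra Lemmas}

We need two facts about the adjoint action. The first is the usual contraction estimate, and its proof follows Shah \cite[Section 5]{Shah} and Katz \cite{Katz}. Put
$$\delta_0=\frac1{2d^2},\qquad \delta=\delta_0^2=\frac1{4d^4}.$$
Let $\mathcal N$ be the set of unit vectors $w_1\wedge\dots\wedge w_k$, with $k\ge1$, such that $w_1,\dots,w_k$ lie in a nilpotent subalgebra of $\g$. It contains the unit sphere of $\g$. It is compact, because a subspace lies in a nilpotent subalgebra exactly when all brackets of $d+1$ of its elements vanish.

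\begin{lem}[Contraction]\label{lem:contraction}
For $0<\beta\le\delta_0$,
$$\lim_{t\to\infty}\ \sup_{\xi\in\mathcal N}\int_{B_2^U}\|a_tu.\xi\|^{-\beta}\,dm_U(u)=0.$$
\end{lem}

\begin{proof}
No $\xi=w_1\wedge\dots\wedge w_k\in\mathcal N$ is fixed by $H$. Otherwise $H$ would normalize the nilpotent subalgebra $\mathfrak n\ne0$ generated by the $w_i$. The normalizer of $\mathfrak n$ has $\mathfrak n$ as an ideal of its Lie algebra, so this contradicts Lemma \ref{lem:EMV}.

Let $\pi^+$ be the projection of $\bigwedge\g$ onto the positive weight spaces of $\{a_t\}$, along the other weight spaces. We claim that $u\mapsto\pi^+(u.\xi)$ is not identically zero on $U$. Suppose it is. The algebra $\Lie(L)$ is the sum of $\Lie(U)$ and its part of non-positive weight, and the latter preserves $\ker\pi^+$. By the Poincar\'e--Birkhoff--Witt theorem, the $L$-module generated by $\xi$ lies in $\ker\pi^+$. The weights of $\{a_t\}$ on this module are non-positive, and their sum is zero since $L$ is semisimple. So $\{a_t\}$ acts trivially on it, and hence so does its normal closure $L\supseteq H$. This contradicts the first paragraph.

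The coordinates of $\pi^+(u.\xi)$ are polynomials in $\log u$ of degree at most $d^2$. By the claim and the compactness of $\mathcal N$, one of them has supremum $\gg1$ in absolute value on $B_2^U$. The Remez inequality \cite{BG} states that a polynomial $p$ of degree at most $\ell$ on a ball in $\R^n$ satisfies $|p|<\varepsilon\sup|p|$ on a proportion at most $4n\varepsilon^{1/\ell}$ of the ball. Hence
$$m_U(\{u\in B_2^U:\|\pi^+(u.\xi)\|<\varepsilon\})\ll\varepsilon^{2\delta_0}\qquad(\varepsilon>0),$$
and so $\int_{B_2^U}\|\pi^+(u.\xi)\|^{-\beta}\,dm_U(u)\ll1$. Finally, $\|a_tu.\xi\|\gg e^{\chi t}\|\pi^+(u.\xi)\|$ for $t\ge0$, where $\chi$ is the least positive weight on $\bigwedge\g$.
\end{proof}

The second fact is that every non-zero vector is a wandering point for some unipotent element of $H$.

\begin{lem}[Wandering]\label{lem:wandering}
There are a finite set $\Omega\subset H$ of unipotent elements and $\theta>0$ with the following property. For every non-zero $v\in\g$ there is $\omega\in\Omega$ such that the translates $\omega^n.O_v$, $n\in\Z$, of the ball
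$$O_v=\{v'\in\g:\|v'-v\|<\theta\|v\|\}$$
are pairwise disjoint.
\end{lem}

\begin{proof}
By scaling and compactness of the unit sphere, it is enough to find, for each $v\ne0$, a neighborhood $O$ of $v$ and a unipotent $\omega\in H$ with $\omega^n.O\cap O=\emptyset$ for all $n\ge1$.

Choose an $H$-equivariant projection $\pi$ of $\g$ onto an irreducible submodule $E$ with $\pi v\ne0$. The module $E$ is non-trivial because $C_G(H)$ is finite. As $H$ has no compact factors, $\Lie(H)$ is generated by nilpotent elements. So some nilpotent $w\in\Lie(H)$ acts on $E$ by an operator $J\ne0$. Let $k\ge1$ be maximal with $J^k\ne0$. The orbit $H.\pi v$ spans $E$, so after conjugating $w$ in $H$ we may assume $J^k\pi v\ne0$. Now
$$\pi(\exp(tw).v')=\frac{t^k}{k!}J^k\pi v'+O(t^{k-1})$$
tends to infinity with $t$, uniformly for $v'$ in a small ball $O$ around $v$. Take $\omega=\exp(t_0w)$ with $t_0$ large.
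\end{proof}

\section{Abstract Margulis inequality}

We recall the standard passage from one step to long translates, as in \cite[Section 4]{SS}.

\begin{lem}\label{lem:iterate}
The following holds for all large $\tau$. If a measurable function $F:X\to[0,\infty]$ satisfies $A_{2,\tau}F\le\frac12F+b$ with $b\ge0$, then
$$A_{n\tau}F\le m_U(B_2^U)\,(2^{-n}F+2b)\qquad\text{for all }n\ge1.$$
\end{lem}

\begin{proof}
Iteration gives $A_{2,\tau}^nF\le2^{-n}F+2b$. For $u_1,\dots,u_n\in B_2^U$, write
$$(a_\tau u_n)\cdots(a_\tau u_1)=a_{n\tau}\phi u_1,\qquad \phi=(a_{-(n-1)\tau}u_na_{(n-1)\tau})\cdots(a_{-\tau}u_2a_\tau)\in U.$$
With $\chi$ as above, $|\phi|\ll\sum_{j\ge1}e^{-\chi j\tau}$. So for large $\tau$ we have $\phi^{-1}B_1^U\subseteq B_2^U$, for all $n$ and $u_2,\dots,u_n$. By invariance of $m_U$,
$$(A_{n\tau}F)(x)\le\int_{B_2^U}F(a_{n\tau}\phi u_1x)\,dm_U(u_1).$$
The average of the right side over $u_2,\dots,u_n$ is $m_U(B_2^U)(A_{2,\tau}^nF)(x)$.
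\end{proof}

Using Lemma \ref{lem:contraction}, we now fix $\tau$ so large that Lemma \ref{lem:iterate} holds and
\begin{equation}\label{eq:tau}
\frac1{m_U(B_2^U)}\int_{B_2^U}\|a_\tau u.\xi\|^{-\beta}\,dm_U(u)\le\frac1{8C_0}\qquad(\xi\in\mathcal N,\ \beta\in\{\delta_0,\delta\}).
\end{equation}
We also fix $M\ge1$ with $\|\Ad(g^{\pm1})\|\le M$ for all $g\in a_\tau B_2^U$.

\section{Height function and Margulis inequality}

In this section we control the cusp. For $0\le k\le d$, put
$$\alpha_k=(\lambda_1\cdots\lambda_k)^{-\delta_0},\qquad h_k=\varepsilon_0^{\,k(2d-k)}\alpha_k,\qquad\text{where }\varepsilon_0=\frac{r_0}{8dM}.$$
Thus $h_0=\alpha_0=1$. The height function is $h=h_0+\dots+h_d$. It satisfies
\begin{equation}\label{eq:hsize}
\lambda_1^{-\delta_0}\ll h\ll\lambda_1^{-1}.
\end{equation}

\begin{thm}\label{thm:height}
We have $A_{2,\tau}h\le\frac14h+1$.
\end{thm}

\begin{proof}
We first show that
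\begin{equation}\label{eq:system}
A_{2,\tau}\alpha_k\le\tfrac18\alpha_k+M\sqrt{\alpha_{k-1}\alpha_{k+1}}\qquad(1\le k\le d-1).
\end{equation}
Fix $x\in X$ and let $g$ range over $a_\tau B_2^U$.

Suppose $\lambda_{k+1}(x)\le M^2\lambda_k(x)$. Since $\alpha_k^2=(\lambda_{k+1}/\lambda_k)^{\delta_0}\alpha_{k-1}\alpha_{k+1}$, we get from \eqref{eq:logcont} that
$$\alpha_k(gx)\le M^{k\delta_0}\alpha_k(x)\le M^{(k+1)\delta_0}\sqrt{\alpha_{k-1}(x)\alpha_{k+1}(x)}.$$
This gives \eqref{eq:system} at $x$.

Suppose instead $\lambda_{k+1}(x)>M^2\lambda_k(x)$. Then $M^2\lambda_k(x)<r_0$, and the vectors of $\Lambda_x$ of norm at most $M^2\lambda_k(x)$ span a space $W$ of dimension exactly $k$. By Lemma \ref{lem:Zass}, a unit vector $\xi\in\bigwedge^kW$ belongs to $\mathcal N$. As $\lambda_k(gx)\le M\lambda_k(x)<r_0$, there are independent $w_1,\dots,w_k\in\Lambda_x$ with $\|g.w_i\|=\lambda_i(gx)$. They have norm at most $M^2\lambda_k(x)$, so they form a basis of $W$. By Lemma \ref{lem:Mink},
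$$\prod_{i\le k}\lambda_i(gx)\ge\|g.(w_1\wedge\dots\wedge w_k)\|=\|g.\xi\|\,\|w_1\wedge\dots\wedge w_k\|\ge C_0^{-1}\|g.\xi\|\prod_{i\le k}\lambda_i(x).$$
Thus $\alpha_k(gx)\le C_0\|g.\xi\|^{-\delta_0}\alpha_k(x)$. Since $\xi$ does not depend on $g$, \eqref{eq:tau} gives \eqref{eq:system} at $x$.

The exponent $k(2d-k)$ exceeds the mean of its two neighbors by $1$. So \eqref{eq:system} becomes
$$A_{2,\tau}h_k\le\tfrac18h_k+\varepsilon_0M\sqrt{h_{k-1}h_{k+1}}\le\tfrac18h_k+\tfrac1{8d}h\qquad(1\le k\le d-1).$$
Since $\lambda_d\equiv r_0$, we also have $A_{2,\tau}h_d\le Mh_d=M\varepsilon_0r_0^{-\delta_0}h_{d-1}\le\frac1{8d}h$. Adding these $d$ inequalities to $A_{2,\tau}h_0=1$ proves the theorem.
\end{proof}

\section{Isolation of closed orbits}

In this section we prove Theorem \ref{thm:isolation}. Take a small plaque of the first orbit and a parallel plaque of the second, and move both by the powers of a unipotent element. Many translates of the first plaque pass through one point. If the two plaques were too close, the translates of the second would give too many sheets near that point.

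\begin{proof}[Proof of Theorem \ref{thm:isolation}]
Let $Y=Sy$ and $Z=Sgy$. Suppose that $g$ is near $e$ and $g\notin S$. Then $v=\nu(g)$ is non-zero and $\exp(v)y\in Z$. By \eqref{eq:nu}, it is enough to show that
\begin{equation}\label{eq:isolation}
\|v\|\gg R^{-2d}\lambda_1(y)^{2d^2}.
\end{equation}

Let $\omega$ and $O_v$ be as in Lemma \ref{lem:wandering}. Put $\eta=c_1\lambda_1(y)$ and $B=\{\exp w:w\in\Lie(S),\ \|w\|<\eta\}$. If the constant $c_1$ is small enough, then $B.v\subseteq O_v$, and for every $p\in By$ the map
\begin{equation}\label{eq:box}
(s,v')\mapsto s\exp(v')p\quad\text{is injective on }B\times\{v'\in V_S:\|v'\|<\eta\}.
\end{equation}
Let $m$ be the volume of $B$ in $S$, and let $N$ be the least integer greater than $R^2/m^2$. Since $\dim S\le d-1$, we have $m\gg\eta^{d-1}$ and $N\ll R^2\eta^{-2(d-1)}$.

The sets $\omega^nBy$, $0\le n<N$, lie in $Y$ and each has volume $m$. Hence some point $p$ lies in at least $Nm/R>R/m$ of them. Translating $p$ by $\omega^{-n_0}$, where $n_0$ is the least index that occurs, we may assume $p\in By$. So for more than $R/m$ integers $n\in[0,N)$ we can write $p=\omega^ns_ny$ with $s_n\in B$. For these $n$, the vector $v_n=\omega^ns_n.v\in V_S$ satisfies
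$$\exp(v_n)p=\omega^ns_n\exp(v)y\in Z.$$
The $v_n$ are distinct, because $v_n\in\omega^n.O_v$.

If all the $v_n$ had norm less than $\eta$, then by \eqref{eq:box} the sets $B\exp(v_n)p$ would be disjoint subsets of $Z$ of total volume greater than $R$. So $\|v_n\|\ge\eta$ for some $n$. On the other hand, $\omega$ belongs to a fixed finite set of unipotent elements, so $\|v_n\|\ll N^d\|v\|$. Therefore
$$\|v\|\gg\eta N^{-d}\gg R^{-2d}\eta^{1+2d(d-1)},$$
which implies \eqref{eq:isolation}.
\end{proof}

\section{Margulis function: Construction and estimates}

Fix $R>2$. For $S\in\mathcal S$, let $\mathcal Y_S$ be the union of all closed $S$-orbits of volume at most $R$. By Theorem \ref{thm:isolation}, each point of $X$ has a neighborhood that meets at most one of these orbits. So $\mathcal Y_S$ is closed.

\begin{defn}
For $x\in X$, put $I_S(x)=\{v\in V_S:\exp(v)x\in\mathcal Y_S\}$ and
$$f_S(x)=\min\Big\{1,\inf_{v\in I_S(x)}\|v\|\Big\}^{-\delta}\in[1,\infty].$$
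\end{defn}

The function $f_S$ is upper semicontinuous, and $I_S(sx)=s.I_S(x)$ for $s\in S$. If $gx\in\mathcal Y_S$ with $g$ near $e$, then $\nu(g)\in I_S(x)$. Hence
\begin{equation}\label{eq:fsize}
f_S(x)\asymp\min\{1,\dist(x,\mathcal Y_S)\}^{-\delta}.
\end{equation}

\begin{thm}[Margulis inequality]\label{thm:F}
There is a constant $\kappa\ge1$, independent of $R$, such that the function $F=\sum_{S\in\mathcal S}f_S+\kappa Rh$ satisfies
$$A_{2,\tau}F\le\tfrac12F+\kappa R.$$
\end{thm}

\begin{proof}
Fix $S\in\mathcal S$, and put $\sigma(x)=c_2R^{-2d}\lambda_1(x)^{2d^2}$ with a small constant $c_2\le1$. Suppose that $g_1x,g_2x\in\mathcal Y_S$ and $|g_1|,|g_2|\le2\sigma(x)$. If $c_2$ is small enough, Theorem \ref{thm:isolation} at $y=g_1x$ gives $g_2g_1^{-1}\in S$, so $\nu(g_1)=\nu(g_2)$. Thus for each $x$ there is a vector $v_x\in V_S$ such that
\begin{equation}\label{eq:onesheet}
|g|\le2\sigma(x)\ \text{ and }\ gx\in\mathcal Y_S\quad\Longrightarrow\quad\nu(g)=v_x.
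\end{equation}
We claim that
\begin{equation}\label{eq:fS}
(A_{2,\tau}f_S)(x)\le\tfrac12f_S(x)+O(\sigma(x)^{-\delta}).
\end{equation}
We may assume $x\notin\mathcal Y_S$, since otherwise $f_S(x)=\infty$.

\smallskip
\textbf{Case 1: $U\subseteq S$.} For $g\in a_\tau B_2^U$ we have $I_S(gx)=g.I_S(x)$. By \eqref{eq:onesheet}, $I_S(x)$ contains at most one vector $v$ of norm at most $\sigma(x)$. If there is one, then $f_S(x)=\|v\|^{-\delta}$ and
$$f_S(gx)\le\|g.v\|^{-\delta}+(M/\sigma(x))^{\delta}.$$
If there is none, the same bound holds without the first term. Now \eqref{eq:fS} follows from \eqref{eq:tau}.

\smallskip
\textbf{Case 2: $U\not\subseteq S$.} This happens only for $L=G$, and here $U$ crosses the sheets transversally. The splitting $\g=\Lie(S)\oplus V_S$ is $a_t$-invariant, so $\Lie(U)\cap V_S$ contains a unit vector $w$.

Let $z\in X$ and $0\le r\le\sigma(z)$. If $v\in I_S(\exp(rw)z)$ has norm at most $\sigma(z)$, then \eqref{eq:onesheet} and the smoothness of $\nu$ give
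$$v_z=\nu(\exp(v)\exp(rw))=rw+O(\|v\|).$$
Hence $f_S(\exp(rw)z)\ll\sigma(z)^{-\delta}+\|rw-v_z\|^{-\delta}$. As $\delta<1$, it follows that
\begin{equation}\label{eq:line}
\frac1\ell\int_0^\ell f_S(\exp(rw)z)\,dr\ll\ell^{-\delta}\qquad(0<\ell\le\sigma(z)).
\end{equation}
Fix a compact set $Q\subset U$ that contains $\exp(-rw)a_\tau B_2^Ua_{-\tau}$ for all $0\le r\le1$. For each such $r$, a change of variables gives
$$(A_{2,\tau}f_S)(x)\ll\int_Qf_S(\exp(rw)ua_\tau x)\,dm_U(u).$$
Average this over $0\le r\le\ell$, where $\ell=\min_{u\in Q}\sigma(ua_\tau x)\gg\sigma(x)$. By \eqref{eq:line} we obtain $(A_{2,\tau}f_S)(x)\ll\sigma(x)^{-\delta}$, which proves \eqref{eq:fS}.

\smallskip
Since $2d^2\delta=\delta_0$, \eqref{eq:hsize} gives $\sigma^{-\delta}\ll R\lambda_1^{-\delta_0}\ll Rh$. Choose $\kappa\ge1$ so that the error terms in \eqref{eq:fS}, summed over $S\in\mathcal S$, are at most $\frac14\kappa Rh$. By Theorem \ref{thm:height},
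\[
A_{2,\tau}F\le\tfrac12\sum_{S\in\mathcal S}f_S+\tfrac14\kappa Rh+\kappa R\big(\tfrac14h+1\big)=\tfrac12F+\kappa R.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T_x=\lambda_1(x)^{-1}>2$ and $A=\tau/\log2$. Let $T>T_x$ and $R>2$, and suppose that $x$ is $(R,1/T)$-Diophantine. Let $F$ be as in Theorem \ref{thm:F}. By \eqref{eq:hsize} and \eqref{eq:fsize}, we have $F(x)\ll RT$.

Let $t\ge A\log T$, and write $t=n\tau+r$ with $n\in\Z$ and $0\le r<\tau$. Then $n\ge1$ and $2^{-n}\le2/T$. For all $z\in X$ we have $F(a_rz)\ll F(z)$, by \eqref{eq:logcont} and the identity $I_S(a_rz)=a_r.I_S(z)$. So Theorem \ref{thm:F} and Lemma \ref{lem:iterate} give
$$(A_tF)(x)\ll(A_{n\tau}F)(x)\ll2^{-n}F(x)+R\ll R.$$

Suppose $z$ is not $(R,R^{-D},R^{-D})$-Diophantine. Then $\inj(z)<R^{-D}$, or $\dist(z,\mathcal Y_S)<R^{-D}$ for some $S\in\mathcal S$. By \eqref{eq:hsize} in the first case and \eqref{eq:fsize} in the second, $F(z)\gg R^{D\delta}=R^2$. Markov's inequality now gives
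$$m_U\big(\{u\in B_1^U:a_tux\text{ is not }(R,R^{-D},R^{-D})\text{-Diophantine}\}\big)\ll R^{-2}(A_tF)(x)\ll R^{-1}.$$
This is (2), for any $C$ larger than the implied constant.
\end{proof}

\end{document}
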